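\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=0.25em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf1}
\newcommand{\be}{\mathbf e}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\drho}{\frac{\mathrm d\rho}{\rho}}
\newcommand{\Gin}{G_{\rm in}}
\newcommand{\Gout}{G_{\rm out}}
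\newcommand{\Uin}{U_{\rm in}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries Singular sets of positive solutions\\
to the critical Lane--Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the compact sets $\Sigma\subset\R^n$ that are singular sets of
positive solutions, with finite energy at infinity, of
\[
 -\Delta u=v^p,\qquad -\Delta v=u^q\qquad\text{in }\R^n\setminus\Sigma,
\]
where $n\ge3$, $0<p<q$ and $\frac1{p+1}+\frac1{q+1}=\frac{n-2}n$.
A solution with $v\to\infty$ at $\Sigma$ exists if and only if $\Sigma$ is polar
and has at least two points. It can be chosen so that the conformal metric with
volume form $v^{p+1}\dd x$ is complete at $\Sigma$ if and only if, in addition,
an explicit Bessel capacity of dimension $n/(q+1)$ vanishes on $\Sigma$. No
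regularity of $\Sigma$ is assumed, and $p$ may be less than one. Every finite set
with at least two points carries a solution with Delaunay singularities. For
suitable exponents, the dimensions of the submanifolds along which both
components can blow up form two ranges separated by a gap.
\end{abstract}

\section{Introduction}

The classification of isolated singularities of a critical equation leads to the
question of which singular sets can occur at all. The model is the Yamabe
equation
\[
 -\Delta w=w^{\frac{n+2}{n-2}},\qquad w>0.
\]
By the work of Caffarelli, Gidas and Spruck~\cite{CGS}, a solution on the sphere
cannot have exactly one singular point, and those with two are the Fowler
solutions. Schoen~\cite{Schoen} proved that every finite set with at least two
points occurs, and Mazzeo and Pacard~\cite{MP2} gave a second construction.
Schoen and Yau~\cite{SY} showed that completeness of $w^{4/(n-2)}|\mathrm dx|^2$
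bounds the dimension of the singular set by $(n-2)/2$. Submanifolds in this range
were realized in~\cite{MP1}. For sets without regularity, completeness is
governed by capacities; see Labutin~\cite{Labutin} for negative curvature,
Karakhanyan~\cite{Kar} for zero curvature, and Ma and Qing~\cite{MQ}. For the
critical biharmonic equation, finite singular sets were constructed
in~\cite{AWY} and singular submanifolds in~\cite{HS}.

We study this question for the system
\begin{equation}\label{system}
 -\Delta u=v^p,\qquad -\Delta v=u^q,\qquad u,v>0\quad\text{in }\R^n\setminus\Sigma,
\end{equation}
where $\Sigma$ is compact and nonempty, and
\begin{equation}\label{critical}
 n\ge3,\qquad 0<p<q,\qquad \frac1{p+1}+\frac1{q+1}=\frac{n-2}n .
\end{equation}
Up to exchanging the components, this is the critical hyperbola without its
Yamabe point. The case $p=1$ is the biharmonic equation. Put
\[
 \alpha=\frac n{q+1},\qquad\beta=\frac n{p+1},\qquad k=n-2,
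\]
so that $\alpha<\beta$, $\alpha+\beta=k$, $p\beta=\alpha+2$ and $q\alpha=\beta+2$.

Guo, Hu, Peng and Yuan~\cite{GHPY} proved that all positive entire solutions are
ground states. Huang, Jiang, Zhou and Zhou~\cite[Theorems 1.1 and 1.2]{HJZZ} then
treated $\Sigma=\{0\}$. They showed that a solution with a nonremovable
singularity has the form
$(|x|^{-\alpha}U(\log|x|),|x|^{-\beta}V(\log|x|))$, where $U,V$ are positive and
constant or periodic, and that it is determined up to dilation by its Hamiltonian
\begin{equation}\label{Ham}
 \mathcal H=U'V'-\alpha\beta UV+\frac{U^{q+1}}{q+1}+\frac{V^{p+1}}{p+1}\in[E_*,0).
\end{equation}
The value $E_*<0$ belongs to the constant profile, and the other values to the
\emph{Delaunay solutions}. Smooth solutions with finitely many bubbles are known
for perturbations of the system~\cite{KP,JK}. For $p\ne1$ we know of no earlier
solution of \eqref{system}--\eqref{critical} with two isolated singularities in
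$\R^n$.

There are two obstacles. When $p\ne1$ the system has no Kelvin transform and no
explicit ground state, and for $p<n/k$ the interaction of several bubbles is not
a sum over pairs~\cite{KP}. Moreover, a general set requires infinitely many
accumulating singularities. Their combined field must be large enough for
completeness, while its nonlinear effect stays small.

We call a $C^2$ solution of~\eqref{system} \emph{singular on $\Sigma$} if
$v(x)\to\infty$ as $\dist(x,\Sigma)\to0$, and $u^{q+1}+v^{p+1}$ is integrable
outside some ball. It is \emph{complete} if every curve in $\R^n\setminus\Sigma$
that converges to a point of $\Sigma$ has infinite length in the metric
$v^{2/\beta}|\mathrm dx|^2$. The volume density of this metric is the energy
density $v^{p+1}=|\Delta u|^{(p+1)/p}$, and for $p=q$, $u=v$ it would be the
Yamabe metric. We write $C_{s,t}$ for the Bessel capacity of order $s$ and
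exponent $t$, whose critical dimension is $n-st$; see~\cite{AH}.

\begin{theorem}\label{main}
Assume~\eqref{critical}. No solution is singular on a single point. If the
compact set $\Sigma$ has at least two points, the following hold.
\begin{enumerate}
\item A solution singular on $\Sigma$ exists if and only if $\Sigma$ is polar,
that is, $C_{1,2}(\Sigma)=0$.
\item A complete solution singular on $\Sigma$ exists if and only if
\[
 C_{\frac{\beta+2}{\beta+1},\,\beta+1}(\Sigma)=0 .
\]
\item If $C_{2,(p+1)/p}(\Sigma)=0$, there is a solution singular on $\Sigma$ for
which also $u\to\infty$ at $\Sigma$. The converse holds when $p<n/k$ and
$C_{2,q/(q-1)}(\Sigma)=0$.
\end{enumerate}
In each case the solution can be chosen with $u\le C\dist(x,\Sigma)^{-\alpha}$
and $v\le C\dist(x,\Sigma)^{-\beta}$.
\end{theorem}

The capacity in (ii) has dimension $\alpha$. Thus $n/(q+1)$ takes the place of the
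Schoen--Yau bound.

\begin{corollary}\label{submanifold}
Assume~\eqref{critical}, and let $\Sigma$ be a closed smooth submanifold of
dimension $d\ge1$. A solution singular on $\Sigma$ exists if and only if
$d\le n-2$, and a complete one if and only if $d\le n/(q+1)$. If $p<n/k$, one with
$u,v\to\infty$ at $\Sigma$ exists if and only if
\[
 d\le n-2-\frac2p\qquad\text{or}\qquad n-2-\frac2{q-1}<d\le n-2 .
\]
\end{corollary}

For example, if $n=5$ and $(p,q)=(1,9)$, both components can blow up along a
curve or a threefold, but not along a surface. For finite sets we obtain the
counterpart of Schoen's theorem.

\begin{theorem}\label{finite}
Assume~\eqref{critical}, and let $\Sigma$ be finite with at least two points.
There is a solution singular on $\Sigma$ such that $u\asymp|x-a|^{-\alpha}$ and
$v\asymp|x-a|^{-\beta}$ near each $a\in\Sigma$. For each $a$, all limits of
$(\lambda^\alpha u(a+\lambda x),\lambda^\beta v(a+\lambda x))$ as $\lambda\to0$
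are dilates of a single Delaunay solution.
\end{theorem}

The proofs use $p<q$ and do not cover the Yamabe point. For infinite $\Sigma$ we
do not claim lower bounds by powers of the distance.

As in~\cite{Schoen,ADGW}, we place an infinite tower of bubbles at each of finitely
many points. Section~\ref{sec:sums} shows that the nonlinear operator is almost
additive on sums of bubbles, uniformly in their number. Errors are measured
relative to the sum itself, in the spirit of the comparison estimates
of~\cite{GHPY,HJZZ}, and $u$ is recovered nonlinearly from $v$, as in~\cite{KP}.
Section~\ref{sec:towers} solves the system up to Lagrange multipliers, which are
tied to the bubble parameters by a variational inequality.
Section~\ref{sec:balance} shows that the multipliers vanish. Pohozaev identities
were used for this purpose in~\cite{PWY}. Here we apply them to the minimum of $u$
and twice a single bubble, which gives the signs of the multipliers without an
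expansion of the interaction. Section~\ref{sec:capacity} adds towers in
infinitely many stages, distributed according to equilibrium measures of Wolff
potentials~\cite{HW}, and proves the necessity statements. Unless stated
otherwise, constants $C$ depend only on $n$ and $p$.

\section{Sums of weakly interacting bubbles}\label{sec:sums}

Let $\Gamma$ be the fundamental solution of $-\Delta$, and write $\jx=1+|x|$,
\[
 Ih=\Gamma*h,\qquad Tv=I\bigl((Iv^p)^q\bigr).
\]
Powers are taken before $I$ is applied. A fixed point $v$ of $T$ gives a solution
with $u=Iv^p$.

\subsection{The ground state}

Let $(\cU,\cV)$ be the radial ground state with $\cU(0)=1$. It satisfies
$\cU=I\cV^p$, $\cV=I\cU^q$ and $\cU'(r)<0$ for $r>0$. By Hulshof and van der
Vorst~\cite{HV}, $\cV\asymp\jx^{-k}$ and $\cU\asymp\jx^{-\min(k,pk-2)}$, with an
additional logarithm in $\cU$ when $pk=n$. Since $pk-2=(p+1)\alpha$, there is
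$\sigma>0$ such that
\begin{equation}\label{decay}
 \cU^q\le C\jx^{-n-\sigma},\qquad |x|^\alpha\cU\to0,\qquad
 \cV/\Gamma\to M_0:=\int\cU^q\quad(|x|\to\infty).
\end{equation}
Set $Z_0=\alpha\cU+x\cdot\nabla\cU$, $Y_0=\beta\cV+x\cdot\nabla\cV$, and
$Z_l=\partial_l\cU$, $Y_l=\partial_l\cV$ for $1\le l\le n$. The radial equations
give $|Z_l|\le C\cU$ and $|Y_l|\le C\cV$. At infinity, $Y_0/\cV\to-\alpha$ and
$Y_l/\cV\to0$ for $l\ge1$. Also
\begin{equation}\label{modes}
 Z_l=I(p\cV^{p-1}Y_l),\qquad Y_l=I(q\cU^{q-1}Z_l).
\end{equation}
Frank, Kim and Pistoia~\cite[Corollary 3]{FKP} proved that the pairs $(Z_l,Y_l)$
span the solutions of the linearized system that tend to zero at infinity.

Fix $\vartheta\in(0,\frac12)$ with $Z_0>0$ on $\overline B_\vartheta$.
By~\eqref{decay}, we can fix $s_*>\vartheta$ with $Z_0<0$ on $\partial B_{s_*}$.
The function $Z_0$ does not vanish on any annulus, since otherwise ODE uniqueness
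would make $\cU$ homogeneous. Hence there are
$\zeta^0,\dots,\zeta^n\in C_c^\infty(\{1<|x|<2\})$ for which
$(\int\zeta^lZ_{l'})_{l,l'}$ is the identity matrix. Write
$\zeta=(\zeta^0,\dots,\zeta^n)$.

Let $X$ be the space of continuous functions with finite norm
$\|\psi\|=\sup|\psi|/\cV$, and let
$L\psi=I\bigl(q\cU^{q-1}I(p\cV^{p-1}\psi)\bigr)$.

\begin{lemma}\label{linear}
\begin{enumerate}
\item If $|h_i|\le C\jx^{-n-\sigma}$ and $h_i\to0$ in distributions, then
$\|Ih_i\|+\|\jx\nabla Ih_i\|\to0$. In particular, $\{Ih:|h|\le C\cU^q\}$ is
compact in $X$.
\item The map $(\psi,c)\mapsto\psi-L\psi-I(c\cdot\zeta)$ from $X\times\R^{n+1}$
to $X$ has a bounded linear right inverse $\mathcal R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $B_R$ we have $|h_i|\le CR^{-\sigma/2}\jx^{-n-\sigma/2}$, which contributes
$O(R^{-\sigma/2})$ to both norms. The kernels $\jx^k\Gamma(x-\cdot)$ and
$\jx^{k+1}\nabla\Gamma(x-\cdot)$, $x\in\R^n$, form precompact subsets of
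$L^1(B_R)$. This proves (i).

Consequently $L$ is compact. By~\cite{FKP}, the range of $1-L$ has codimension
$n+1$. By~\eqref{modes}, the functionals $\psi\mapsto p\int\cV^{p-1}Y_l\psi$
vanish on this range and take the value $c_l$ on $I(c\cdot\zeta)$. So the functions
$I\zeta^l$ span a complement of the range.
\end{proof}

\subsection{A pointwise bound for the nonlinear potential}

Fix $\gamma\in(2/\beta,2/\alpha)$. For a finite measure $\mu\ge0$ put
\[
 \Theta(y,\rho)=\frac{\mu(B_\rho(y))}{\rho^\alpha},\qquad
 \Psi(y)=\int_0^\infty\Theta(y,\rho)^{1+1/\beta}\rho^{-\beta-2}\drho .
\]

\begin{lemma}\label{Hedberg}
Suppose that $\Theta\le2$. Let $0\le V\le CI\mu$ and $U=IV^p$. Then
\begin{align}
 \fint_{B_\rho(y)}V^p&\le C\sup_{r\ge\rho}\Theta(y,r)^\kappa r^{-\alpha-2},
 \qquad\kappa=\frac{\alpha+2}{\beta+2}<1,\label{average}\\
 U(y)^q&\le C\sup_{\rho>0}\Theta(y,\rho)^{1+\gamma}\rho^{-\beta-2}.\label{pointwise}
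\end{align}
Moreover,
$\Theta(y,\rho)^{1+\gamma}\rho^{-\beta-2}\le C\Theta(y,\rho)^{\gamma-1/\beta}\Psi(y)$,
so that $U^q\le C\Psi$.
\end{lemma}

\begin{proof}
We use Hedberg's argument~\cite{Hed} twice. If $M\mu$ is the maximal function,
\[
 V\le C\int_0^\infty\min\{\rho^2M\mu,\rho^{-\beta}\}\drho\le C(M\mu)^{\beta/(\beta+2)}.
\]
Thus $V^p\le C(M\mu)^\kappa$. Split $\mu$ at $\partial B_{2\rho}(y)$ and apply
Kolmogorov's inequality to the inner part. As $\kappa<1$, the mean of
$(M\mu)^\kappa$ over $B_\rho(y)$ is at most
$C\sup_{r\ge\rho}(r^{-n}\mu(B_r(y)))^\kappa$. This is~\eqref{average}.

Write the supremum in~\eqref{pointwise} as $\lambda^{-\beta-2}$. Then
$\Theta(y,r)^\kappa\le C\min\{1,(r/\lambda)^{(\alpha+2)/(1+\gamma)}\}$, and
\[
 U(y)=C\int_0^\infty\rho^2\fint_{B_\rho(y)}V^p\,\drho
 \le C\int_0^\infty\rho^{-\alpha}
 \min\Bigl\{1,\Bigl(\frac\rho\lambda\Bigr)^{\frac{\alpha+2}{1+\gamma}}\Bigr\}\drho
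 \le C\lambda^{-\alpha},
\]
because $\gamma<2/\alpha$. The last assertion holds since
$\Theta(y,r)\ge2^{-\alpha}\Theta(y,\rho)$ for $\rho\le r\le2\rho$.
\end{proof}

\subsection{Almost additivity}

Consider countably many \emph{bubbles} with centers $\xi_j$ and scales $\eps_j$,
where $\sum\eps_j^\alpha<\infty$. With $\hat x=(x-\xi_j)/\eps_j$, set
\[
 \cU_j=\eps_j^{-\alpha}\cU(\hat x),\quad \cV_j=\eps_j^{-\beta}\cV(\hat x),\quad
 \zeta_j=\eps_j^{-\beta-2}\zeta(\hat x),\qquad V=\sum_j\cV_j,\quad U=IV^p.
\]
The \emph{coordinates of $j$} are obtained by the translation and critical
dilation that turn $(\cU_j,\cV_j)$ into $(\cU,\cV)$. Let $\mu_j$ be the uniform
measure of mass $\eps_j^\alpha$ on $B_{\eps_j}(\xi_j)$, so that
$I\mu_j\asymp\cV_j$. Its density ratio satisfies
\begin{equation}\label{onebubble}
 \Theta_j(y,\rho)\le\min\{(\eps_j/\rho)^\alpha,(\rho/\eps_j)^{\beta+2}\}
 \,\one_{\{|y-\xi_j|<\rho+\eps_j\}}.
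\end{equation}
Let $\Theta$ and $\Psi$ belong to $\mu=\sum\mu_j$. The family is \emph{admissible}
if
\[
 \mathsf s:=\sup_{y,\rho}\bigl(\Theta-\max_j\Theta_j\bigr)<6\sqrt\delta,\qquad
 \mathsf c:=\sup\frac{I\Psi}{I\mu}<A .
\]
The constant $A$ is fixed in Lemma~\ref{admissible}, and $\delta$ is small. In
this section $o(1)$ refers to $\delta\to0$, uniformly over admissible families
and their members.

An admissible family has $\Theta\le2$. A ball containing the supports of $\mu_i$
and $\mu_j$ shows that
$\eps_i^\alpha\le C\sqrt\delta\,(\eps_j+|\xi_i-\xi_j|)^\alpha$ if $i\ne j$ and
$\eps_i\le\eps_j$. Hence the balls $B_{2\eps_j}(\xi_j)$ that contain a given point
have geometrically separated radii, and
\begin{equation}\label{separation}
 \cU_j\le C\sqrt\delta\,\cU_i\quad\text{on }B_{2\eps_i}(\xi_i)
 \qquad(i\ne j,\ \eps_i\le\eps_j).
\end{equation}

\begin{lemma}\label{additive}
For an admissible family the following hold.
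\begin{enumerate}
\item In the coordinates of any bubble, $G=V-\cV$ satisfies
$\int\jx^{-k}(G^p+V^p-\cV^p)=o(1)$.
\item If $V/2\le v\le2V$ and $w_j=\cV_jv/V$, then $|Tv-\sum_jTw_j|\le o(1)V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $r\ge1$ and $r^{-\alpha}>6\sqrt\delta$, the chosen bubble realizes
$\max_j\Theta_j(0,r)$. The other bubbles then have total density ratio at most
$6\sqrt\delta$ at $(0,r)$. For larger $r$ their ratio is at most $2$.
Summing~\eqref{average} over dyadic radii gives $\int\jx^{-k}G^p=o(1)$. Now use
$V^p\le(1+\tau)\cV^p+C_\tau G^p$ with $\tau>0$ arbitrary.

(ii) We have $Iw_j^p\le C\cU_j$ and $0\le Iv^p-Iw_j^p\le C(U-\cU_j)$. Therefore
\begin{equation}\label{defect}
 \Bigl|(Iv^p)^q-\sum_j(Iw_j^p)^q\Bigr|\le C\Bigl(\sum_j\cU_j^q-\max_j\cU_j^q\Bigr)
 +C\Bigl(U^q-\max_j\cU_j^q\Bigr).
\end{equation}
By (i), both $IG^p$ and $U-\cU$ are $o(1)$ in $L^1_{\rm loc}$ in the coordinates
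of any bubble. The first bracket is at most
$\sum_j\cU_j^q\one_{\{I(V-\cV_j)^p\ge\cU_j\}}$. By Lemma~\ref{linear}(i), the
potential of the $j$th term is $o(1)\cV_j$.

For the second bracket, fix $\tau>0$ and take $12\sqrt\delta<\tau$. For almost
every $y$ the supremum in~\eqref{pointwise} is finite, and we choose $\rho$
realizing half of it. If $\Theta(y,\rho)\le\tau$, then
$U(y)^q\le C\tau^{\gamma-1/\beta}\Psi(y)$. Otherwise $\Theta_j(y,\rho)>\tau/2$ for
some $j$. In that case~\eqref{onebubble} gives $|y-\xi_j|\le C_\tau\eps_j$ and
$\rho\ge\eps_j/C_\tau$, so $U(y)^q\le C_\tau\eps_j^{-\beta-2}$. Thus the second
bracket is at most
\[
 C\tau^{\gamma-1/\beta}\Psi+\sum_j\one_{B_{C_\tau\eps_j}(\xi_j)}
 \min\{U^q-\cU_j^q,\,C_\tau\eps_j^{-\beta-2}\}.
\]
By admissibility and Lemma~\ref{linear}(i), its potential is at most
$(CA\tau^{\gamma-1/\beta}+o(1))V$. Let $\delta\to0$ and then $\tau\to0$.
\end{proof}

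\section{Towers and constrained solutions}\label{sec:towers}

Let $\Sigma$ have at least two points. After a similarity, its diameter is
attained at $\pm\be$, where $\be=(1,0,\dots,0)$, and so $\Sigma\subset B_2$. We
shall choose constants $A$, $K$, $C_0$, $\delta$ and $\delta_1\le\delta$, in this
order, depending only on $n$ and $p$.

\subsection{Frames and batches}

A \emph{frame} is a finite set $F$ with $\{\pm\be\}\subset F\subset\Sigma$,
together with masses $M_a\in(0,1)$, $a\in F$, such that $M_\be=M_{-\be}$. It is
\emph{initial} if $F=\{\pm\be\}$. A frame carries a family of bubbles that depends
on parameters. The \emph{root} $j=0$ has parameter
\[
 x_0=(\xi_0,s,\theta)\in Q_0:=(\overline B_1\cap\be^\perp)\times[\vartheta,s_*]\times[1/K,K],
\]
center $\xi_0$ and scale $\eps_0=|\be-\xi_0|/s$. The \emph{tower} at $a\in F$
consists of the bubbles $j=(a,\ell)$, $\ell\ge1$, with parameters
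\[
 x_j=(y_j,m_j)\in Q_j:=\overline B_\vartheta\times[\underline m_a,\delta],\qquad
 \underline m_a:=\delta^2M_a^{\beta/\alpha}.
\]
Their scales and centers are
\[
 \eps_{a,1}^\alpha=M_a\ \ (a\ne\be),\qquad\eps_{\be,1}^\alpha=\theta M_\be,\qquad
 \eps_{a,\ell+1}^\alpha=m_{a,\ell}\,\eps_{a,\ell}^\alpha,\qquad \xi_j=a-\eps_jy_j .
\]
The frame is \emph{admissible} if $\sup\mathsf s<6\sqrt\delta$ and
$\sup\mathsf c<A$, where the suprema are over all parameters.

In an admissible frame, $\mu$ has bounded mass and support in a fixed ball. Its
density is at most $C\dist(x,F)^{-\beta-2}$, since overlapping bubbles have
geometrically separated scales and bubble $j$ lies within $C\eps_j$ of $F$.
Using $\Theta\le2$ and~\eqref{pointwise}, we obtain
\begin{equation}\label{upper}
\begin{gathered}
 V\le C\dist(x,F)^{-\beta},\qquad U\le C\dist(x,F)^{-\alpha},\\
 V\le C|x|^{-k},\qquad U^q\le C|x|^{-n-\alpha\gamma}\qquad(|x|\ge3).
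\end{gathered}
\end{equation}

A \emph{batch} is a measure $\lambda=\sum_{a\in F'}M_a\boldsymbol\delta_a$, with
$F'$ finite and $\boldsymbol\delta_a$ the Dirac mass, such that for some
$r\in(0,1]$ the points of $F'$ are at least $r$ apart and
\begin{equation}\label{batch}
 \int_r^\infty\Bigl(\frac{\lambda(B_\rho(y))}{\rho^\alpha}\Bigr)^{1/\beta}\drho
 \le\delta_1^{1/\beta}\qquad(y\in\R^n).
\end{equation}
Given a frame $F$ and a compact set $\Sigma'\subset\Sigma\setminus F$, a batch in
$\Sigma'$ can be added to $F$ to give the frame $F\cup F'$. We say that a statement
holds for \emph{light} batches if it holds for all batches in $\Sigma'$ whose total
mass is below a positive threshold, which may depend on the frame and on
$\Sigma'$. An initial frame is light if $M_\be$ is small enough.

\begin{lemma}\label{admissible}
There is $A$ such that, for small $\delta$, light initial frames are admissible,
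and adding a light batch to an admissible frame gives an admissible frame. A
single tower, and the union of the towers of a batch, are admissible families.
\end{lemma}

\begin{proof}
\step{Step 1: One tower.}
Consecutive numbers $(\eps_{a,\ell}/\rho)^\alpha$ have ratio at most $\delta$. So
at most one of them lies in $(\sqrt\delta,1/\sqrt\delta)$,
and~\eqref{onebubble} gives $\mathsf s\le4\sqrt\delta$. The sum of the right-hand
sides of~\eqref{onebubble} is also at most $C$ times the largest one. Hence
\[
 \Psi(y)\le C\sum_j\eps_j^{-\beta-2}
 \bigl\langle(y-\xi_j)/\eps_j\bigr\rangle^{-n-\alpha/\beta},
\]
and $\mathsf c\le C$.

\step{Step 2: The towers of a batch.}
Denote their quantities by primes. By~\eqref{batch},
$\lambda(B_\rho(y))\le C\delta_1\rho^\alpha$ for $\rho\ge r$. In particular
$\eps_{a,1}\le C\delta_1^{1/\alpha}r$. A ball of radius less than $r/8$ therefore
meets at most one tower, and Step 1 applies to these radii. For $\rho\ge r/8$ and
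$|y-z|<\rho$,
\begin{equation}\label{batchdensity}
 \Theta'(y,\rho)\le2\rho^{-\alpha}\lambda(B_{8\rho}(z))\le C\delta_1 .
\end{equation}
Thus $\mathsf s'\le4\sqrt\delta$. We have
$\Theta'\rho^{-\beta-2}=\rho^{-n}\mu'(B_\rho(y))$ and
\begin{equation}\label{smear}
 \rho^{-n}\int_{B_\rho(z)}\Gamma(x-y)\dd y\le C\max\{\rho,|x-z|\}^{-k}.
\end{equation}
By Fubini's theorem, \eqref{batchdensity} and~\eqref{batch}, the radii
$\rho\ge r/8$ contribute at most $CI\mu'$ to $I\Psi'$. So $\mathsf c'\le C$.

\step{Step 3: Adding the batch.}
Let $\mu$ and $\Theta$ refer to the old frame, and let the mass of the batch tend to
zero. The density of $\mu$ is bounded near $\Sigma'$. So there is $\rho_0>0$,
independent of the parameters, such that
$\Theta(y,\rho)\le(\rho/\rho_0)^{\beta+2}$ whenever $\rho\le\rho_0$ and
$\Theta'(y,\rho)>0$. As $\Theta'\le\mu'(\R^n)\rho^{-\alpha}$, it follows that
$\sup\min\{\Theta,\Theta'\}\to0$. The union therefore has $\mathsf s$ at most
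$\max\{\mathsf s,\mathsf s'\}+o(1)$. Next,
\[
 (\Theta+\Theta')^{1+1/\beta}\le\Theta^{1+1/\beta}
 +C(\Theta')^{1+1/\beta}+C\Theta^{1/\beta}\Theta'.
\]
By~\eqref{smear}, the last term contributes at most $CI\mu'$ for $\rho\le\rho_0$,
with $C$ independent of $\rho_0$. For $\rho\ge\rho_0$ we use
$\Theta\le C\rho^{-\alpha}$, and the contribution is at most
$C_{\rho_0}\mu'(\R^n)\jx^{-k}=o(1)I\mu_0$. Hence the union satisfies
$I\Psi\le(\mathsf c+o(1))I\mu+CI\mu'$. Choose $A$ larger than this $C$, than the
bounds in Steps 1 and 2, and than the value of $\mathsf c$ for one bubble. An
initial frame is obtained in the same way by adding two towers to the root.
\end{proof}

\subsection{The constrained problem}

To each bubble we attach a multiplier $c_j=(c_{j,0},c_j')\in\R\times\R^n$. For the
root, split $c_0'=c_{0,1}\be+c_0^\perp$. Put
\[
 b_0=(c_0^\perp,-c_{0,0},-c_{0,1}),\qquad b_j=(-c_j',c_{j,0})\quad(j\ne0).
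\]
A \emph{constrained solution} for a frame consists of parameters $x_j\in Q_j$,
multipliers with $|c_j|\le\eta$, and a function $v\in C(\R^n\setminus F)$ with
$|v-V|\le2\eta V$, such that
\begin{gather}
 u=Iv^p,\qquad v=If,\qquad f=u^q+\sum_jc_j\cdot\zeta_j,\label{projected}\\
 b_j\cdot(x-x_j)\le0\qquad\text{for all $j$ and all $x\in Q_j$}.\label{VI}
\end{gather}
The number $\eta$ is fixed in the next proposition. If $x_j$ is interior to $Q_j$,
then~\eqref{VI} forces $c_j=0$. Since $u\ge\frac12\cU_j$ for each $j$, and
overlapping bubbles have separated scales,
\begin{equation}\label{smallmult}
 \sum_j|c_j\cdot\zeta_j|\le C\eta\,u^q .
\end{equation}
Both $u$ and $v$ are $C^2$ off $F$. The bound $m_j\ge\underline m_a$ gives
\begin{equation}\label{lower}
 u\ge C_a^{-1}|x-a|^{-\alpha},\qquad v\ge C_a^{-1}|x-a|^{-\beta},\qquad
 \mu(B_\rho(a))\ge C_a^{-1}\rho^\alpha
\end{equation}
for $|x-a|,\rho\le1$, where $C_a$ depends on $M_a$ but not on the parameters.

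\begin{proposition}\label{existence}
There is $\eta=\eta(\delta)$, tending to zero with $\delta$, such that for small
$\delta$ every admissible frame has a constrained solution.
\end{proposition}

\begin{proof}
By Lemmas~\ref{additive}(i) and~\ref{linear}(i), $\|L(\cV G/V)\|=o(1)$ in the
coordinates of any bubble. Choose $\eta\to0$ so that this norm is at most $\eta$
and the factor $o(1)$ in Lemma~\ref{additive}(ii) is at most $\eta^2$.

Our unknowns are $x_j\in Q_j$, functions $\psi_j\in X$ with $\|\psi_j\|\le\eta$,
and $z\in C(\R^n\setminus F)$ with $|z|\le\eta^2$. They form a closed convex set in
the product topology, with locally uniform convergence for $z$. Set
\[
 v=\sum_j\eps_j^{-\beta}(\cV+\psi_j)\Bigl(\frac{x-\xi_j}{\eps_j}\Bigr)+zV,\qquad
 w_j=\frac{\cV_jv}V,
\]
and let $\hat w_j$ be $w_j$ in the coordinates of $j$. Define new unknowns by
\[
 \tilde z=\frac{Tv-\sum_jTw_j}V,\qquad
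 (\tilde\psi_j,c_j)=\mathcal R(T\hat w_j-\cV-L\psi_j),\qquad
 \tilde x_j=\Pi_j(x_j+b_j),
\]
where $\Pi_j$ is the nearest point projection onto $Q_j$. Then
$|\tilde z|\le\eta^2$. Taylor's formula gives
$\|T\hat w_j-\cV-L(\hat w_j-\cV)\|\le C\eta^2$, and
\[
 |\hat w_j-\cV-\psi_j|\le(\eta^2+2\eta G/V)\,\cV .
\]
Therefore $\|\tilde\psi_j\|+|c_j|\le C\eta^2\le\eta$, and the set is mapped into
itself.

The series converge locally uniformly off $F$, uniformly in the unknowns.
By~\eqref{upper}, the functions $V$, $Tv$ and $\sum Tw_j$ are locally bounded off
$F$ together with their Laplacians. So $\tilde z$ ranges in a compact set. By
Lemma~\ref{linear}(i), so does each $\tilde\psi_j$. The map is continuous, by
dominated convergence with the bounds~\eqref{upper} and by Lemma~\ref{linear}(i).
The Schauder--Tychonoff theorem gives a fixed point. There
$\cV+\psi_j=T\hat w_j+I(c_j\cdot\zeta)$, and summation over $j$
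gives~\eqref{projected}. The equation $x_j=\Pi_j(x_j+b_j)$ is~\eqref{VI}.
\end{proof}

\section{The balancing conditions}\label{sec:balance}

We now show that, for suitable frames, no parameter of a constrained solution lies
on the boundary of its range.

The \emph{descendants} of $j=(a,\ell)$ are the bubbles $(a,\ell')$ with
$\ell'>\ell$. Given a constrained solution, we call $j$ \emph{exposed} if $c_i=0$
whenever $\eps_i>\eps_j$, and
\begin{equation}\label{isolated}
 \eps_j\le\delta^{1/\alpha}(\eps_i+|\xi_i-a|)
 \quad\text{for every $i\ne j$ that is not a descendant of $j$}.
\end{equation}
Inequality~\eqref{isolated} always holds for the earlier bubbles of the same tower.
For the tower at $a'\ne a$, it holds when $\eps_j\le\delta^{1/\alpha}|a-a'|$. In an
initial frame, both towers count as descendants of the root.

\subsection{The leading term of a multiplier}

\begin{lemma}\label{multiplier}
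Let $\delta\to0$ along a sequence, and for each $\delta$ take a constrained solution
for an admissible frame. Along a subsequence there are numbers $E=E(\delta)>0$
with the following properties.
\begin{enumerate}
\item If $j=j(\delta)$ is exposed, then $y_j\to y$ and
\[
 c_{j,0}/E\to\omega-tZ_0(y),\qquad c_j'/E\to-t\nabla\cU(y),
\]
where $t,\omega\ge0$ and $t+\omega>0$. Moreover $E\ge C^{-1}\eps_j^\beta$, and
$\liminf m_j/E>0$ if $t>0$.
\item If the frames are initial, then $(\pm\be-\xi_0)/\eps_0\to y_\pm$,
$\theta\to\theta_*$ and
\[
 c_{0,l}/E\to-t_+Z_l(y_+)-t_-Z_l(y_-)\qquad(0\le l\le n),
\]
where $t_\pm>0$ and $\theta_*/C_1\le t_+/t_-\le C_1\theta_*$. The constant $C_1$
does not depend on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (i), working in the coordinates of $j$. Write $c=c_j$ and $m=m_j$.

\step{Step 1: The fields near the bubble.}
Split $V=\cV+\Gin+\Gout$, where $\Gin$ is the sum over the descendants, and put
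$\Uin=I\Gin^p$. The descendants form a tower of mass at most $2m$ within distance
$2m^{1/\alpha}$ of $y_j$. Lemmas~\ref{Hedberg} and~\ref{admissible} give
\begin{equation}\label{inner}
 I\Uin^q\le C\Gin,\qquad\int\Uin^q\le Cm,\qquad
 \Uin^q\le\frac{Cm^{1+\gamma}}{|x-y_j|^{n+\alpha\gamma}}\quad(|x-y_j|\ge4m^{1/\alpha}).
\end{equation}
The second bound follows from the first by letting $|x|\to\infty$.
By~\eqref{isolated}, each term of $\Gout$ varies by a bounded factor on any fixed
ball. Lemma~\ref{additive}(i) then shows that $\Gout$ and $I\Gout^p$ tend to zero
locally uniformly. For every $\tau>0$,
\begin{equation}\label{ubound}
 (1-o(1))\,\cU\le u\le(1+\tau+o(1))\,\cU+C_\tau(\Uin+I\Gout^p).
\end{equation}
Thus $(u,v)\to(\cU,\cV)$ locally uniformly away from $y$, and $u\to\cU$ in
$L^1_{\rm loc}$.

\step{Step 2: A truncated Pohozaev identity.}
Define
\[
 w=\min\{u,2\cU\},\qquad f_0=w^q+c\cdot\zeta,\qquad v_0=If_0,\qquad
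 h=f-f_0,\qquad g=Ih .
\]
If $i\ne j$ and $\eps_i\le\eps_j$, then $w\le u/2$ on $B_{2\eps_i}(\xi_i)$
by~\eqref{separation}. Larger bubbles have no multiplier. Hence~\eqref{smallmult}
gives
\begin{equation}\label{hsign}
 \tfrac12(u^q-w^q)\le h\le2(u^q-w^q).
\end{equation}
In particular $v=v_0+g>v_0$. Put
\[
 \nu=v^p-v_0^p>0,\qquad E=\int\nu\,\cV .
\]

Let $D_0=\beta+x\cdot\nabla$, $D_0^*=D_0+2$, and $D_l=D_l^*=\partial_l$ for
$l\ge1$, so that $ID_l^*=D_lI$. By Lemma~\ref{linear}(i), $v_0\to\cV$ and
$D_lv_0\to Y_l$ in $X$. By Lemma~\ref{additive}(i), $E\to0$.

The function $w$ is locally Lipschitz, because it equals $2\cU$ near the singular
points. For large $|x|$ we have $u+|x||\nabla u|\le C\cU$, with a constant depending
on the solution. So the following integrals converge absolutely. Scale and
translation invariance give $\int v_0^pD_lv_0=0$ and $\int wD_l^*(w^q)=0$. By the
first of these identities,
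\[
 \int uD_l^*f_0=\int v^pD_lv_0=\int\nu D_lv_0=\int\nu Y_l+o(E).
\]
By the second, and since $-\int\cU D_l^*\zeta=\int\zeta Z_l$,
\[
 \int uD_l^*f_0=\int(u-2\cU)_+D_l^*(2\cU)^q-c_l+o(|c|).
\]
Now $|D_l^*\cU^q|\le C\cU^q$, and $u=Iv_0^p+I\nu\le2\cU+I\nu$. The last integral is
therefore bounded by
\[
 C\int_{\{u>2\cU\}}\cU^q\,I\nu=C\int\nu\,I\bigl(\cU^q\one_{\{u>2\cU\}}\bigr)=o(E),
\]
again by Lemma~\ref{linear}(i). We conclude that
\begin{equation}\label{cformula}
 c_l=-\int\nu Y_l+o(E).
\end{equation}

\step{Step 3: The limit of $\nu/E$.}
By~\eqref{ubound} with $\tau=\frac12$, on any fixed ball we have $u\le C\Uin$
wherever $u>2\cU$. So, on such a ball, $h\le C\Uin^q$ and the support of $h$ shrinks
to $y$. Let $B=B_{s_*+1}$, $g_1=I(h\one_B)$ and $g_2=g-g_1$. By~\eqref{inner},
\[
 g_1\le C\Gin,\qquad C^{-1}m\le\int_Bh\le Cm .
\]
The lower bound comes from~\eqref{hsign} on the ball of the first descendant. The
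function $g_2\ge0$ is harmonic on balls whose radii tend to infinity.

On a small ball away from $y$ we have $g\to0$, and hence $\nu\asymp g$. This gives
$m+g_2(0)\le CE$. By the theorems of Harnack and Liouville, along a subsequence
$g_2/E$ tends to a constant $b\ge0$, and $g_1/E\to t\Gamma(\cdot-y)$ in
$L^1_{\rm loc}$, where $t=\lim E^{-1}\int_Bh$. In particular
$\liminf m/E>0$ if $t>0$.

On $B$ we have $\nu\le Cg$ if $p\le1$, and $\nu\le C(g+g^p)$ if $p>1$. In the latter
case
\[
 \int_B\Gin^p\le Cm^{\min(p,\beta/\alpha)}|\log m|=o(m).
\]
It follows that
\[
 \nu/E\to\nu_*:=p\cV^{p-1}\bigl(t\Gamma(\cdot-y)+b\bigr)\quad\text{in }L^1_{\rm loc}.
\]
The probability measures $E^{-1}\nu\cV\dd x$ lose the mass
$b_\infty=1-\int\nu_*\cV\ge0$ at infinity. In particular $b=0$ unless
$\cV^p\in L^1$. If $\cV^p\in L^1$, then $p\int\cV^{p-1}Y_0=-\beta\int\cV^p$, and
$\int\cV^{p-1}Y_l=0$ for $l\ge1$. Insert these facts, \eqref{modes} and the limits
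of $Y_l/\cV$ into~\eqref{cformula}. We obtain the stated limits, with
\[
 \omega=\beta b\int\cV^p+\alpha b_\infty,
\]
where the first term is zero if $b=0$. If $t=b=0$, then $b_\infty=1$. So
$t+\omega>0$.

In the original coordinates, $u^q$ has mass at least $C^{-1}$ on
$B_{\eps_0}(\xi_0)$, while $\int w^q\le C\eps_j^\alpha=o(1)$. By~\eqref{hsign},
$g\ge C^{-1}$ on $B_3$. In the coordinates of $j$ this gives
$E\ge C^{-1}\eps_j^\beta$.

\step{Step 4: The root.}
For (ii), the same argument applies with $\Gout=0$ and two descendant towers. Near
$y_+$ the fields of the tower at $y_-$ tend to zero uniformly, and conversely. So
the mass of $h$ near $y_\pm$ is comparable to $(\eps_{\pm\be,1}/\eps_0)^\alpha$,
with constants independent of $K$. Outside $B$ we have $\Gin=o(1)\cV$. Together
with $\int_B\Gin^p\to0$, this gives $\Uin=o(1)\cU$ outside $B$. Thus $h=0$ there,
and $\nu\le CE\cV^p$ there. Hence $b=b_\infty=0$ and $t_++t_->0$.
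\end{proof}

\begin{corollary}\label{root}
Let $K=2C_1$. If $\delta$ is small, then $x_0$ is interior to $Q_0$ for every
constrained solution for an admissible initial frame.
\end{corollary}

\begin{proof}
Otherwise apply Lemma~\ref{multiplier}(ii) to a sequence with $x_0$ on a fixed face
of $Q_0$. Since $|y_\pm|=\lim s$, the limit of $c_0'/E$ is a positive multiple of
$(t_+-t_-)\be-(t_++t_-)\lim\xi_0$. Thus, eventually, $c_0^\perp\cdot\xi_0<0$ if
$|\xi_0|=1$, $c_{0,1}>0$ if $\theta=K$, and $c_{0,1}<0$ if $\theta=1/K$. Likewise
$c_{0,0}<0$ if $s=\vartheta$, and $c_{0,0}>0$ if $s=s_*$. Each case
contradicts~\eqref{VI}.
\end{proof}

\subsection{The Pohozaev flux along a tower}

The errors in Lemma~\ref{multiplier} could accumulate along an infinite tower. An
exact conservation law prevents this. For $a\in F$ put
$\Lambda u=\alpha u+(x-a)\cdot\nabla u$, $\Lambda v=\beta v+(x-a)\cdot\nabla v$, and
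\[
 \cP_a(r)=-\int_{\partial B_r(a)}\Bigl(\partial_ru\,\Lambda v+\partial_rv\,\Lambda u
 -r\nabla u\cdot\nabla v+\frac{ru^{q+1}}{q+1}+\frac{rv^{p+1}}{p+1}\Bigr)\dd S .
\]
This quantity is scale invariant. If the closed annulus $r_1\le|x-a|\le r_2$ misses
$F$, the divergence theorem and~\eqref{projected} give
\begin{equation}\label{Pohozaev}
 \cP_a(r_2)-\cP_a(r_1)=\sum_i\int_{r_1<|x-a|<r_2}c_i\cdot\zeta_i\,\Lambda u\dd x .
\end{equation}
Since $\beta\gamma>2$, we can fix $\chi$ with
$1/k<\chi<(1+\gamma)/(n+\alpha\gamma)$. Note that $\chi<1/\alpha$. The \emph{neck}
below $j$ has radius $r_j=\eps_jm_j^\chi$.

\begin{lemma}\label{neck}
There is $C_0>1$ such that, for small $\delta$, every exposed bubble $j=(a,\ell)$ in
an admissible frame satisfies:
\begin{enumerate}
\item $m_j/C_0\le\cP_a(r_j)\le C_0m_j$;
\item if $m_j=\delta$, then $\cP_a(r_j)\le\cP_a(3\eps_j)$;
\item if $m_j<\delta$, then $\cP_a(r_j)\ge\cP_a(3\eps_j)$, $|y_j|<\vartheta$ and
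$m_j\ge\delta\eps_j^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to verify the assertions eventually along any subsequence given by
Lemma~\ref{multiplier}(i). We keep the notation of its proof, and put $r=m^\chi$.

We have $m^{1/\alpha}=o(r)$ and $r^k=o(m)$. On the annulus $r/2<|x-y_j|<2r$,
\eqref{decay} therefore gives $v=(1+o(1))mM_0\Gamma(x-y_j)$. By~\eqref{inner},
$\Uin=o(1)$ there. So $u=\cU(y)+o(1)$ by~\eqref{ubound}, and
$r^2v^p\le C\Uin=o(1)$. Interior gradient estimates show that, on the middle sphere,
$r|\nabla u|=o(1)$ and the expansion of $v$ may be differentiated. Every term of the
flux is then $o(m)$, except $-\alpha\int u\,\partial_rv$. Hence
\[
 \cP_a(r_j)=(\alpha M_0\,\cU(y)+o(1))\,m,
\]
which proves (i).

Between the radii $r_j$ and $3\eps_j$, only the multiplier of $j$ is present. So
\eqref{Pohozaev} gives
\begin{equation}\label{jump}
 \cP_a(3\eps_j)-\cP_a(r_j)=c_{j,0}-y_j\cdot c_j'+o(|c_j|).
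\end{equation}
By~\eqref{VI}, $c_j'\cdot y_j\le0$. Also $c_{j,0}\ge0$ if $m_j=\delta$, and
$c_{j,0}\le0$ if $m_j<\delta$.

Suppose that $t=0$. Then $c_j/E\to(\omega,0)$ with $\omega>0$. So $m_j=\delta$,
and~\eqref{jump} is positive.

Suppose that $t>0$. Then $y\cdot\nabla\cU(y)\ge0$, and so $y=0$. Eventually
$|y_j|<\vartheta$, whence $c_j'=0$ and~\eqref{jump} has the sign of $c_{j,0}$.
Finally $\liminf m_j\eps_j^{-\beta}>0$ by Lemma~\ref{multiplier}(i). This proves (ii)
and (iii).
\end{proof}

We now fix $\delta$ so small that all the preceding results hold and
\begin{equation}\label{margin}
 \delta\eps_{a,1}^\beta>C_0^2\,\underline m_a,\qquad \delta<|\mathbb S^{n-1}||E_*|.
\end{equation}

\subsection{Balanced frames}

An admissible frame is \emph{balanced} if, for every constrained solution, each
$x_j$ is interior to $Q_j$ and
\begin{equation}\label{fluxrange}
 C_0\,\underline m_a<\cP_a(r)<\delta/C_0
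\end{equation}
for all $a\in F$ and all small $r$. All multipliers then vanish. By
Proposition~\ref{existence}, a balanced frame carries a solution of~\eqref{system}
on $\R^n\setminus F$.

\begin{proposition}\label{induction}
If $\delta_1$ is small enough, light initial frames are balanced, and adding a light
batch to a balanced frame gives a balanced frame.
\end{proposition}

\begin{proof}
Let $F$ be balanced. Take batches in $\Sigma'$ whose masses tend to zero, and any
constrained solutions for the enlarged frames. These frames are eventually
admissible. It suffices to show that the two required properties hold eventually
along a subsequence. We write $V=V^{\rm old}+V'$, $U^{\rm old}=I(V^{\rm old})^p$ and
$U'=I(V')^p$.

\step{Step 1: The flux into a new tower.}
For a new point $a$ put $R_a=\delta_1^{-1/(2\alpha)}\eps_{a,1}$. Then
$3\eps_{a,1}\le R_a\le r/8$, and $R_a\to0$. Let $R_a/2<|y-a|<2R_a$. Then
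$\Theta'(y,\rho)=0$ for $\rho<R_a/4$, and
$\Theta'(y,\rho)\le C\sqrt{\delta_1}$ for all $\rho$, by~\eqref{batchdensity}. The
functions $V^{\rm old}$ and $U^{\rm old}$ are bounded near $\Sigma'$.
By~\eqref{pointwise},
\[
 R_a^\alpha u(y)+R_a^\beta v(y)\le C\delta_1^{1/(2q)}+o(1).
\]
Since $|\Delta v|\le2u^q$, gradient estimates show that eventually
\begin{equation}\label{newflux}
 \cP_a(R_a)<\delta/C_0,
\end{equation}
provided that $\delta_1$ is small in terms of $\delta$ alone. After decreasing
$\delta_1$, all new bubbles eventually satisfy~\eqref{isolated} as well.

\step{Step 2: The old towers.}
Pass to a subsequence along which the old parameters and multipliers converge, and
the superharmonic functions $v$ converge almost everywhere. By~\eqref{average},
$\int\jx^{-k}(V')^p\to0$. As in~\eqref{inner}, $\int(U')^q\le C\mu'(\R^n)\to0$. We
have $v\le2(V^{\rm old}+V')$ and $u\le C(U^{\rm old}+U')$. So~\eqref{upper} for the
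old frame and dominated convergence show that $v^p$ converges in
$L^1(\jx^{-k}\dd x)$, and then that $u^q$ converges in $L^1$. The new multiplier
terms tend to zero in $L^1$. The limit is therefore a constrained solution for the
old frame. Its parameters are interior, and it satisfies~\eqref{fluxrange}.

Choose $D$, depending only on $F$ and $\Sigma'$, such that every old bubble
$(a,\ell)$ with $\ell\ge D$ satisfies~\eqref{isolated}, and such that
$R_a:=3\eps_{a,D}$ is at most one eighth of the distance from $a$ to the rest of
$F\cup\Sigma'$. The root and the old bubbles with $\ell\le D$ are finite in number,
so their parameters are eventually interior. Near $\partial B_{R_a}(a)$ the solutions
converge in $C^1$. Hence~\eqref{fluxrange} eventually holds at $r=R_a$ for every old
$a$.

\step{Step 3: The remaining parameters.}
Suppose that some parameter is not interior. Among the bubbles where this happens,
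let $j=(a,\ell)$ have the largest scale. Then $j$ is exposed. No singular point and
no nonzero multiplier term lies in $3\eps_j\le|x-a|\le R_a$. Therefore
\[
 \cP_a(3\eps_j)=\cP_a(R_a)<\delta/C_0 .
\]
By Lemma~\ref{neck}(i) and (ii), $m_j<\delta$. Lemma~\ref{neck}(iii) gives
$|y_j|<\vartheta$. So $m_j=\underline m_a$, and
\begin{equation}\label{toosmall}
 \cP_a(R_a)\le\cP_a(r_j)\le C_0\,\underline m_a .
\end{equation}
If $a$ is old, this contradicts Step 2. If $a$ is new, then $(a,1)$ is exposed and
$m_{a,1}<\delta$. Lemma~\ref{neck}(iii) and~\eqref{margin} give
$m_{a,1}>C_0^2\underline m_a$. Thus $\ell>1$, and
\begin{equation}\label{newlower}
 \cP_a(R_a)=\cP_a(r_{a,1})>C_0\,\underline m_a,
\end{equation}
contrary to~\eqref{toosmall}.

All parameters are therefore interior, and $\cP_a$ is constant on $(0,R_a]$.
Now~\eqref{fluxrange} follows from Step 2 at the old points. At the new points it
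follows from~\eqref{newflux} and the argument for~\eqref{newlower}. For an initial
frame, Corollary~\ref{root} replaces Step 2, and both towers are treated as new.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Start from a light initial frame. Equal small masses at the remaining points of
$\Sigma$, if there are any, form a light batch. So $\Sigma$ is a balanced frame and
carries a solution. The two-sided bounds and the finite energy at infinity follow
from~\eqref{upper} and~\eqref{lower}.

The rescalings at $a$ are precompact in $C^2_{\rm loc}(\R^n\setminus\{0\})$. Each limit
has a nonremovable singularity, so it is one of the solutions classified
in~\cite{HJZZ}. On such a solution, direct substitution shows that the flux equals
$-|\mathbb S^{n-1}|\mathcal H$. Thus all limits have the same Hamiltonian. It lies in
$(E_*,0)$ by~\eqref{fluxrange} and~\eqref{margin}.
\end{proof}

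\section{Capacities and completion of the proofs}\label{sec:capacity}

For $0<d<n$ and $e>0$, the Wolff potential of a finite measure is
\[
 \cW_{d,e}\mu(x)=\int_0^\infty\Bigl(\frac{\mu(B_\rho(x))}{\rho^d}\Bigr)^e\drho .
\]
We write $\cW^{J}_{d,e}$ for the same integral over an interval $J$. A compact set is
\emph{$(d,e)$-null} if it carries no probability measure with
$\int\cW_{d,e}\mu\dd\mu<\infty$. By the theorem of Hedberg and
Wolff~\cite{HW}, \cite[Section 4.5]{AH}, this is equivalent to the vanishing of
$C_{s,t}$, where $t=1+1/e$ and $st=n-d$. The three existence conditions in
Theorem~\ref{main} say that $\Sigma$ is $(d,e)$-null for, respectively,
\begin{equation}\label{gauges}
 (d,e)=(k,1),\qquad(\alpha,1/\beta),\qquad(k-2/p,\,p).
\end{equation}
In the first and third cases, $d>\alpha$.

\subsection{Solutions with infinite Wolff potential}

\begin{lemma}\label{equilibrium}
Let $(d,e)$ be one of the pairs~\eqref{gauges}. There is $\kappa_0>0$, depending only
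on $n$ and $p$, such that every nonempty compact $(d,e)$-null set $\Sigma'$ carries
batches $\lambda$ of arbitrarily small mass with
$\cW^{(r,\infty)}_{d,e}\lambda\ge\kappa_0$ on $\Sigma'$. Here $r$ is the number
in~\eqref{batch}.
\end{lemma}

\begin{proof}
Let $F'$ be a maximal $r$-separated subset of $\Sigma'$. Among probability measures
on $F'$, let $\lambda$ minimize
\[
 \int_r^1\int_{\R^n}\lambda(B_\rho(y))^{1+e}\rho^{-de-n}\dd y\,\drho ,
\]
and let $E_r$ be the minimum. This energy equals $\int\phi\dd\lambda$, and its first
variation is $(1+e)\phi$, where
\[
 \phi(x)=\int_r^1\rho^{-n}\int_{B_\rho(x)}
 \Bigl(\frac{\lambda(B_\rho(y))}{\rho^d}\Bigr)^e\dd y\,\drho .
\]
So $\phi\ge E_r$ on $F'$, with equality on the support of $\lambda$. Up to constants,
the integrand at radius $\rho$ lies between
$(\rho^{-d}\lambda(B_{\rho/2}(x)))^e$ and $(\rho^{-d}\lambda(B_{2\rho}(x)))^e$. If
$E_r$ stayed bounded along a sequence $r\to0$, a weak limit of the minimizers would
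have finite Wolff energy, by Fatou's lemma. Hence $E_r\to\infty$.

If $x'$ is a point of the support nearest to $x\in\R^n$, then
$\lambda(B_\rho(x))\le\lambda(B_{2\rho}(x'))$. Also, every point of $\Sigma'$ is
within $r$ of $F'$. For small $r$ it follows that
\[
 \cW_{d,e}^{(r,\infty)}\lambda\le CE_r\quad\text{on }\R^n,\qquad
 \cW_{d,e}^{(r,\infty)}\lambda\ge C^{-1}E_r\quad\text{on }\Sigma'.
\]
Replace $\lambda$ by $E_r^{-1/e}\lambda$, whose mass tends to zero. The integral
in~\eqref{batch} is now at most $C$. This is immediate for $(d,e)=(\alpha,1/\beta)$.
For $d>\alpha$ it follows from $\lambda(B_\rho)\le C\min\{\rho^d,1\}$, $\rho\ge r$.
Multiplying by a fixed small constant gives~\eqref{batch}.
\end{proof}

\begin{proposition}\label{construction}
Let $(d,e)$ be one of the pairs~\eqref{gauges}, and let $\Sigma$ be $(d,e)$-null with
at least two points. There are a solution of~\eqref{system} and a finite measure $\mu$
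such that
\[
 v\ge C^{-1}I\mu,\qquad u\ge C^{-1}I(I\mu)^p,\qquad
 \cW_{d,e}\mu=\infty\ \text{ on }\Sigma .
\]
The pair $(u,v)$ satisfies the bounds~\eqref{upper}, with $\Sigma$ in place of $F$.
\end{proposition}

\begin{proof}
We construct balanced frames $F_0\subset F_1\subset\cdots$, starting from a light
initial frame. Suppose that $F_{N-1}$ is given. By~\eqref{lower} and $d\ge\alpha$,
there is $d_N>0$ such that the existing towers give
$\cW^{(0,1/N)}_{d,e}\mu(x)\ge1$ whenever $\dist(x,F_{N-1})<d_N$, for all parameters.
Put
\[
 \Sigma'=\{x\in\Sigma:\dist(x,F_{N-1})\ge d_N\}.
\]
If $\Sigma'$ is empty, let $F_N=F_{N-1}$. Otherwise add a batch $\lambda$ from
Lemma~\ref{equilibrium}. Take it so light that Proposition~\ref{induction} applies and
the radii $\rho\ge1/(2N)$ contribute at most $\kappa_0/2$ to its Wolff potential. The
first bubbles of the new towers give $\mu(B_{2\rho}(x))\ge\lambda(B_\rho(x))$ for
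$\rho\ge r$. Thus, for all parameters of $F_N$,
\begin{equation}\label{stage}
 \cW^{(0,1/N)}_{d,e}\mu\ge C^{-1}\qquad\text{on }\Sigma .
\end{equation}

Let $(u_N,v_N)$ be a solution carried by $F_N$. The constants in~\eqref{upper} do not
depend on $N$. Along a diagonal subsequence, every parameter converges and
$(u_N,v_N)$ converges in $C^2_{\rm loc}(\R^n\setminus\Sigma)$. Let $\mu$ be the measure
of the family of all bubbles of all stages, with the limiting parameters. The lower
bounds for $v$ and $u$ follow from $v_N\ge V/2$ and Fatou's lemma. Since
\eqref{stage} holds for every $N$, the Wolff potential diverges at each point of
$\Sigma$.
\end{proof}

\subsection{Necessity and the characterization}

The next lemma is of the kind used in~\cite{Kar,MQ} to estimate lengths of curves.

\begin{lemma}\label{necessity}
Let $v$ be positive and superharmonic on $\R^n$, and let $0<d<k$, $0<e<n/k$. If
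$\Sigma$ is not $(d,e)$-null, there is $x\in\Sigma$ such that
$v(y)^e|y-x|^{(k-d)e-n}$ is locally integrable in $y$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $v$. Let $\nu$ be the Riesz measure of $v$,
restricted to a large ball, and let $\lambda$ be a probability measure on $\Sigma$ with
finite Wolff energy. By the Besicovitch differentiation theorem,
$\nu(B_\rho(x))/\lambda(B_\rho(x))$ stays bounded as $\rho\to0$ for $\lambda$-almost
every $x$. So $\cW_{d,e}\nu(x)<\infty$ for some $x\in\Sigma$. Equivalently, the numbers
$a_i=2^{id}\nu(B_{2^{-i}}(x))$, $i\ge0$, belong to $\ell^e$. The Riesz decomposition
gives
\[
 2^{-i(k-d)}\fint_{B_{2^{-i}}(x)}v\le C2^{-i(k-d)}+C\sum_{i'\le i}2^{-(i-i')(k-d)}a_{i'},
\]
and the right-hand side belongs to $\ell^e$. Since $e<n/k$, the weak Harnack inequality
gives $\fint_Bv^e\le C(\fint_Bv)^e$ on every ball. Summation over $i$ proves the lemma.
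\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Sigma=\{0\}$ and $v\to\infty$ at zero, then $v\asymp|x|^{-\beta}$
by~\cite{HJZZ}. So the energy at infinity is infinite. From now on $\Sigma$ has at least
two points.

\step{Sufficiency.}
Apply Proposition~\ref{construction}. The upper bounds and the finite energy at infinity
follow from~\eqref{upper}. In all three cases $I\mu=\infty$ on $\Sigma$. Indeed, $I\mu$ is
a multiple of $\cW_{k,1}\mu$, and $I\mu(x)<\infty$ would imply $\mu(B_\rho(x))=O(\rho^k)$
and hence $\cW_{d,e}\mu(x)<\infty$ for $d<k$. By lower semicontinuity, $v\to\infty$ at
$\Sigma$. This proves existence in (i).

In (ii), let $x_*\in\Sigma$. At distance $\rho$ from $x_*$ we have
$v\ge C^{-1}\rho^{-k}\mu(B_\rho(x_*))$. A curve converging to $x_*$ therefore has length
at least
\[
 C^{-1}\int_0^{\rho_0}\Bigl(\frac{\mu(B_\rho(x_*))}{\rho^k}\Bigr)^{1/\beta}\dd\rho
 =C^{-1}\cW^{(0,\rho_0)}_{\alpha,1/\beta}\mu(x_*)=\infty
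\]
for some $\rho_0>0$. In (iii), the same bound for $I\mu$ gives
$I(I\mu)^p\ge C^{-1}\cW_{k-2/p,\,p}\mu=\infty$ on $\Sigma$. So $u\to\infty$ at $\Sigma$.

\step{Necessity.}
Let $(u,v)$ be singular on $\Sigma$. Extended by $+\infty$ on $\Sigma$, the function $v$
is superharmonic on $\R^n$. Hence $\Sigma$ is polar.

Suppose that $\Sigma$ is not $(\alpha,1/\beta)$-null. Since $1/\beta<2/k$,
Lemma~\ref{necessity} gives $x\in\Sigma$ for which $v^{1/\beta}|y-x|^{1-n}$ is locally
integrable. In polar coordinates, this says that bounded segments of almost every ray from
$x$ have finite length. Following such a ray inward, up to the first point where it meets
$\Sigma$, shows that the solution is not complete.

Finally, suppose that also $u\to\infty$ at $\Sigma$, that $p<n/k$, and that
$C_{2,q/(q-1)}(\Sigma)=0$. The superharmonic extension of $u$ is infinite on $\Sigma$ and
has Riesz measure $v^p\dd x+\lambda$, with $\lambda$ supported on $\Sigma$. The Riesz
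measure of $v$ dominates $u^q\dd x$, so $I\lambda\le u\in L^q_{\rm loc}$. The dual
definition of capacity~\cite[Section 2.5]{AH} gives $\lambda=0$. If $\Sigma$ were not
$(k-2/p,p)$-null, Lemma~\ref{necessity} and the Riesz decomposition would give
$u(x)<\infty$ at some $x\in\Sigma$, which is a contradiction.
\end{proof}

\subsection{Submanifolds}

\begin{proof}[Proof of Corollary~\ref{submanifold}]
For a closed submanifold, $C_{s,t}(\Sigma)=0$ if and only if $d\le n-st$; see
\cite[Section 5.1]{AH}. Theorem~\ref{main} therefore gives every assertion except
existence for $k-2/(q-1)<d\le k$. In that range the classical method for small measure
data applies; compare~\cite{KV}. Constants may now depend on $\Sigma$.

Let $h$ be the Newton potential of the surface measure of $\Sigma$. Near $\Sigma$ it is
comparable to $\dist(x,\Sigma)^{d-k}$, or to $|\log\dist(x,\Sigma)|$ if $d=k$. At infinity
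it is comparable to $\cV$. Our assumption says that $q(k-d)<n-d$. So near $\Sigma$ both
$h^p$ and $h^q$ are at most $C\dist(x,\Sigma)^{-\tau}$ for some $\tau<n-d$, and the local
potential of this function is at most $Ch$. Hence
\[
 Ih^p\le C(h+\cU),\qquad I(h+\cU)^q\le Ch .
\]
Since $pq>1$, for small $\eps>0$ the increasing map
$v\mapsto I(Iv^p+\eps^ph)^q+\eps h/2$ preserves the order interval
$\eps h/2\le v\le\eps h$. Monotone iteration gives a fixed point $v$. With
$u=Iv^p+\eps^ph$, we obtain a solution singular on $\Sigma$ whose components both tend to
infinity there.
\end{proof}

\end{document}
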